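\documentclass[twocolumn,american,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact vorticity cutoff of each angular Bloch band}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The vorticities available to vortex modes of a two-dimensional nonlinear Schr\"odinger equation with $\mathcal{C}_{nv}$ symmetry are determined band by band. The accepted cutoff $|v|<n/2$ holds in the first angular Bloch band and fails in all the others. In band $\nu\ge2$ the on-axis vorticity is proved to obey $|v|<(\nu-1)n$, whatever the nonlinearity and the off-axis singularities, and every vortex charge allowed by this inequality is shown to occur. The proof rests on a nodal theorem of Courant type for complex Bloch modes. For vortices vanishing only on the axis, the sharp cutoff $|v|<\nu n/2$ is obtained without assuming mirror symmetry.
\end{abstract}

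\maketitle

A rotationally invariant medium supports vortices of any charge. The situation changes when only the rotations by multiples of $2\pi/n$ survive, as in the photonic lattices where discrete vortices are observed \cite{exp}. Ferrando \cite{ferrando} described the symmetric vortices of such a medium as angular Bloch modes $e^{im\theta}u_{m\nu}(r,\theta)$, where $u_{m\nu}$ has period $2\pi/n$ in $\theta$ and $\nu$ is a band index. He identified the vorticity $v$ with the angular Bloch momentum $m$ and deduced the cutoff $|v|<n/2$ for all $\nu$, in agreement with group-theory arguments \cite{cutoff}. A later analysis allowed for off-axis singularities and concluded that the charge on the axis still equals $m$ \cite{garcia}. The rule remains in use \cite{kartashov}. However, symmetry fixes $v$ only modulo $n$. The function $u_{m\nu}$ can itself wind, and the leading coefficient of the expansion in Ref.~\cite{garcia} can vanish. On the rigorous side, Helffer, M. and T. Hoffmann-Ostenhof, and Nadirashvili studied the lowest mode of each Bloch momentum in linear mirror-symmetric systems, establishing its simplicity and nodal structure \cite{dihedral,floquet}. Their results concern the first band. For excited modes, Courant's theorem bounds the order of a zero \cite{cheng,rotating}, but it does so through the number of lower levels of all Bloch momenta together. Its usual proof does not work at a fixed vortex value of $m$, because the nodal domains of the real part of such a mode do not share the symmetry of the medium.

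This paper has two purposes. The first is to prove a cutoff valid in every band, by means of a substitute for nodal domains that respects the Bloch condition. The second is to construct vortices with all the charges that this cutoff permits. The band index, which is set aside in Ref.~\cite{ferrando}, turns out to be the quantity that controls vorticity.

The stationary equation to be studied on $\mathbb{R}^2$ is
\begin{equation}
\left[-\nabla^{2}+V_{0}(\mathbf{x})+F(\mathbf{x},|\phi|)\right]\phi=\mathcal{E}\phi .\label{eq:nls}
\end{equation}
A solution satisfies $H\phi=0$, where $H=-\nabla^{2}+U$ and $U=V_{0}+F(\mathbf{x},|\phi|)-\mathcal{E}$ is the self-consistent potential. I assume that $U$ is real, locally bounded, bounded below and $\mathcal{C}_{n}$-invariant, with $n\ge3$. Let $\mathcal{Q}$ be the space of fields with $\int[|\nabla\psi|^{2}+(1+|U|)|\psi|^{2}]<\infty$, and put
\begin{equation}
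q(\psi,\psi')=\int_{\mathbb{R}^2}\left(\nabla\psi^{*}\cdot\nabla\psi'+U\psi^{*}\psi'\right),
\end{equation}
with $q(\psi)=q(\psi,\psi)$. The sector $\mathcal{Q}_{m}\subset\mathcal{Q}$ is defined by the Bloch condition $\psi(r,\theta+2\pi/n)=e^{2\pi im/n}\psi(r,\theta)$. A \emph{vortex} is a nonzero solution $\phi\in\mathcal{Q}_{m}$ with $0<|m|<n/2$. It obeys $q(\psi,\phi)=0$ for all $\psi\in\mathcal{Q}$. Its \emph{band index} is $\nu$ if $H$ has $\nu-1$ negative levels in $\mathcal{Q}_{m}$. More precisely, $\nu-1$ is the largest dimension of a subspace of $\mathcal{Q}_{m}$ on which $q$ is negative definite, and I assume it finite.

I will use the Hartman--Wintner theorem \cite{hartman}. It states that a nonzero real solution of $Hw=0$ is $C^{1}$ and equals, near any point, a nonzero homogeneous harmonic polynomial plus a remainder of higher order. In particular, $w$ cannot vanish on an open set (unique continuation). The leading term of $\phi$ at the origin is thus a combination of $r^{k}e^{\pm ik\theta}$ for some $k$. Since $2m\not\equiv0\pmod n$, the Bloch condition excludes $k=0$ and admits only one of the two signs. Hence
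\begin{equation}
\phi=c\,r^{|v|}e^{iv\theta}\,[1+o(1)],\qquad v\equiv m\pmod n,\label{eq:local}
\end{equation}
with $c\ne0$. The integer $v$ is the vorticity on the axis.

The main result is the following. \emph{If $U$ has a mirror line through the origin ($\mathcal{C}_{nv}$ symmetry), or if $n=4$, every vortex in band $\nu$ satisfies}
\begin{equation}
|v|<\frac{n}{2}\quad(\nu=1),\qquad|v|<(\nu-1)\,n\quad(\nu\ge2).\label{eq:cutoff}
\end{equation}
\emph{Conversely, let $v$ and $\nu$ satisfy (\ref{eq:cutoff}), with $2v\not\equiv0\pmod n$, and let $F(|\phi|)$ be any real continuous nonlinearity. Then there is a $\mathcal{C}_{nv}$-invariant $V_{0}$ for which Eq.~(\ref{eq:nls}) has a vortex with $\mathcal{C}_{nv}$-invariant modulus, band index $\nu$ and vorticity $v$.} The case $\nu=1$ with a mirror is essentially contained in Refs.~\cite{dihedral,floquet}, although the proof below does not rely on them.

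I begin with the inequality in the mirror-symmetric case. From here on $U$ is held fixed and only the linear equation $H\phi=0$ is used. After conjugating and rescaling $\phi$, one can take $v>0$ and $c=1$. Choose the mirror as the $x$-axis and define $K\psi(r,\theta)=\psi^{*}(r,-\theta)$. This operation commutes with $H$ and preserves $\mathcal{Q}_{m}$. Replacing $\phi$ by $(\phi+K\phi)/2$ leaves Eq.~(\ref{eq:local}) intact, so $\phi$ can be taken in the real space $\mathcal{R}$ of $K$-invariant elements of $\mathcal{Q}_{m}$. The form $q$ is real on $\mathcal{R}$, and $\mathcal{Q}_{m}=\mathcal{R}\oplus i\mathcal{R}$. Therefore $q$ has exactly $\nu-1$ negative directions in $\mathcal{R}$.

An element of $\mathcal{R}$ is determined by its values on the wedge $\Sigma=\{r>0,\ 0\le\theta\le\pi/n\}$. On the two sides, $M_{0}$ ($\theta=0$) and $M_{1}$ ($\theta=\pi/n$), it satisfies
\begin{equation}
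\psi|_{M_{0}}\in\mathbb{R},\qquad\psi|_{M_{1}}\in e^{i\beta}\mathbb{R},\qquad\beta\equiv\frac{\pi v}{n}.\label{eq:mirror}
\end{equation}
Conversely, a finite-energy field on $\Sigma$ obeying (\ref{eq:mirror}) extends by reflections to an element of $\mathcal{R}$. Note that $\beta$ is not a multiple of $\pi/2$.

The objects that replace nodal domains are built from the real solutions $w_{s}=\mathrm{Re}(e^{-is}\phi)$. Fix an angle $t$ and let $\Lambda_{t}=t+(\pi/2)\mathbb{Z}$. For $s\in\Lambda_{t}$, taken modulo $2\pi$, a \emph{cell} with label $s$ is a connected component $D$ of $\{w_{s}>0\}\cap\Sigma$. Cells come in two types, those with labels $t,t+\pi$ and those with labels $t\pm\pi/2$. Distinct cells of the same type are disjoint. Two cells are \emph{linked} if they share a point of $M_{0}\cup M_{1}$; an overlap in the interior of the wedge does not count. A \emph{cluster} is a maximal family of cells connected by chains of links. The nodal theorem that I will now prove is that, for every $t$,
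\begin{equation}
\text{number of clusters}\le\nu.\label{eq:courant}
\end{equation}

To each cluster $C$ associate the field
\begin{equation}
\psi_{C}=\sum_{(s,D)\in C}e^{is}\,w_{s}\,\mathbf{1}_{D},
\end{equation}
where $\mathbf{1}_{D}$ is the indicator function of $D$. These fields add up to $\phi$. Each is locally Lipschitz, because $w_{s}$ vanishes on the boundary of $D$ relative to $\Sigma$. Moreover, $|\psi_{C}|\le|\phi|$ and $|\nabla\psi_{C}|\le|\nabla\phi|$ almost everywhere. All cells containing a given point of $M_{0}\cup M_{1}$ belong to one cluster, so at that point $\psi_{C}$ equals either $\phi$ or $0$. Thus (\ref{eq:mirror}) holds and $\psi_{C}\in\mathcal{R}$.

Two different cells are either disjoint or contribute along perpendicular directions of the complex plane. The integrands of $q(\psi_{C},\phi-\psi_{C})$ and of $q(\psi_{C},\psi_{C'})$, $C\ne C'$, therefore have zero real part. Since $q$ is real on $\mathcal{R}$, both quantities vanish. It follows that $q(\psi_{C})=q(\psi_{C},\phi)=0$, so $q$ is identically zero on the real span of the $\psi_{C}$.

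Suppose that there are more than $\nu$ clusters, and let $\mathcal{N}\subset\mathcal{R}$ be a negative subspace of dimension $\nu-1$. Some nontrivial real combination $\psi=\sum a_{C}\psi_{C}$, involving only $\nu$ clusters, is $q$-orthogonal to $\mathcal{N}$. The form $q$ is nonnegative on the $q$-orthogonal complement of $\mathcal{N}$, and $q(\psi)=0$. By the Cauchy--Schwarz inequality, $\psi$ is $q$-orthogonal to that complement as well, hence to all of $\mathcal{Q}_{m}$. Different sectors are $q$-orthogonal, so $H\psi=0$.

On a cell of the first type belonging to $C$ one has $\mathrm{Re}(e^{-it}\psi)=a_{C}w_{t}$, and unique continuation extends this identity to the plane. All clusters containing a cell of the first type thus have the same coefficient. The same is true for the second type. At least one of the angles $0,\beta$ lies outside $\Lambda_{t}$, and a point of the corresponding side close to the origin belongs to cells of both types. Consequently all the $a_{C}$ are equal. One of them is zero, which is a contradiction. This proves (\ref{eq:courant}).

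The next step is to show that a large vorticity produces many clusters. Inequality (\ref{eq:cutoff}) is automatic when $v<n/2$, so let $\beta>\pi/2$. Take any $s$ with $-\pi/2<s<\beta+\pi/2$. By Eq.~(\ref{eq:local}), the rays of $\Sigma$ with $|v\theta-s|<\pi/2$ have initial segments in $\{w_{s}>0\}$, and any two of these segments are joined within that set by a small arc. They single out one cell, which I call $D_{s}$. For $s<0$ the cells $D_{s}$ and $D_{s+\pi/2}$ are linked along $M_{0}$. For $s>\beta$ the cells $D_{s}$ and $D_{s-\pi/2}$ are linked along $M_{1}$. Call $t$ \emph{regular} if $0,\beta\notin\Lambda_{t}$, and let $k$ be the number of points of $\Lambda_{t}$ in $(0,\beta)$. I claim that for regular $t$ the number $\kappa(t)$ of clusters met by the cells $D_{s}$, $s\in\Lambda_{t}\cap(0,\beta)$, satisfies
\begin{equation}
\kappa(t)\ge(k+1)/2.\label{eq:count}
\end{equation}

Write $X=w_{t}$ and $Y=w_{t+\pi/2}$. On $M_{j}$, regularity and Eq.~(\ref{eq:mirror}) make $Y$ a nonzero constant multiple of $X$; let $\sigma_{j}$ be the sign of the constant. Glue four copies of $\Sigma$ cyclically along $M_{1},M_{0},M_{1},M_{0}$, which gives a punctured plane. Place on the successive copies the functions
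\[
X,\qquad\sigma_{1}Y,\qquad\sigma_{0}\sigma_{1}X,\qquad\sigma_{0}Y.
\]
Their signs agree on every seam, so the positive and negative sets are open. I call their components domains. Each cell appears twice, in opposite copies, and crossing a seam amounts to following a link. Hence each domain comes from a single cluster. A chain of links can be followed starting from either copy of its first cell, so each cluster gives at most two domains.

The leading term given by Eq.~(\ref{eq:local}) changes sign $2k$ times around the puncture. Choose a ray in each of the $2k$ angular intervals and record the domain that contains its initial segment. This produces a word of length $2k$, all of whose letters come from the clusters counted by $\kappa(t)$. Adjacent letters differ, since their signs are opposite. No pattern $\mathsf{a}\ldots\mathsf{b}\ldots\mathsf{a}\ldots\mathsf{b}$ with $\mathsf{a}\ne\mathsf{b}$ occurs. Indeed, an arc in $\mathsf{a}$ joining its two rays would form, with the puncture, a Jordan curve separating the two rays of $\mathsf{b}$.

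A word on $d$ letters with these two properties has length at most $2d-1$ \cite{davenport}. To see this, note that some letter occurs only once: if there are repetitions, take any letter between a closest pair of equal ones. Delete it, delete also one of its neighbors if they coincide, and use induction on $d$. In our case $2k\le2d-1$, so $d\ge k+1$, and (\ref{eq:count}) follows.

Now write $\beta=p\pi+\gamma$, with $p=\lfloor v/n\rfloor$, $0<\gamma<\pi$ and $\gamma\ne\pi/2$. It suffices to prove
\begin{equation}
\nu\ge p+2,\label{eq:goal}
\end{equation}
since this excludes $\nu=1$ and gives $v<(p+1)n\le(\nu-1)n$. If $\gamma>\pi/2$, a small positive $t$ has $k=2p+2$, and (\ref{eq:goal}) follows from (\ref{eq:courant}) and (\ref{eq:count}).

If $\gamma<\pi/2$, then $p\ge1$ and the same count falls short by one. The missing unit is gained by varying $t$, in the spirit of the rotation arguments of Ref.~\cite{rotating}. Assume $\nu\le p+1$. For $t$ in the interval $J=(\gamma-\pi/2,\pi/2)$, define a partition $\mathcal{P}(t)$ of $\{0,\dots,2p\}$ by setting $j\sim j'$ when $D_{t+j\pi/2}$ and $D_{t+j'\pi/2}$ lie in the same cluster. By (\ref{eq:courant}), it has at most $p+1$ blocks. The angles $t+j\pi/2$ include all points of $\Lambda_{t}\cap(0,\beta)$, and there are at least $2p$ such points. By (\ref{eq:count}), $\mathcal{P}(t)$ has exactly $p+1$ blocks whenever $t$ is regular, that is, for $t\ne0,\gamma$.

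A relation $j\sim j'$ is witnessed by two initial ray segments and a finite chain of compact paths. Each path lies in a set $\{w_{s}>0\}$, and consecutive paths meet on $M_{0}\cup M_{1}$. Positivity on the paths survives a small change of $t$. By Eq.~(\ref{eq:local}), so does positivity on the segments, if they are chosen short enough. Hence, for $t'$ near any $t\in J$, the partition $\mathcal{P}(t')$ can differ from $\mathcal{P}(t)$ only by the merging of blocks. For regular $t'$ the block count forbids any merging. The nonregular values are isolated, so $\mathcal{P}$ is constant on $J$.

Take finally $t\in(\gamma-\pi/2,0)$. The link along $M_{0}$ gives $0\sim1$. The angle $t+\pi/2$ also belongs to $J$ and defines the same clusters, with indices shifted by one. Constancy of $\mathcal{P}$ then turns $j\sim j+1$ into $j+1\sim j+2$. There is thus a single block, whereas $p+1\ge2$. This contradiction completes the proof of (\ref{eq:cutoff}) for $\mathcal{C}_{nv}$ symmetry.

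For $n=4$ no mirror is needed. Here $v>0$ is odd and $w_{s}(-\mathbf{x})=-w_{s}(\mathbf{x})$. Real odd fields have complexification $\mathcal{Q}_{1}\oplus\mathcal{Q}_{-1}$, so they carry $2\nu-2$ negative directions of $q$. Apply the argument used for (\ref{eq:courant}) to the fields $w_{s}\mathbf{1}_{D\cup(-D)}$, where $D$ is now a component of $\{w_{s}>0\}$ in the whole plane. It shows that there are at most $2\nu-1$ such components. By the word count and oddness, the initial segments of the $v$ rays $v\theta=s+2\pi j$, $j\in\mathbb{Z}_{v}$, lie in at least $(v+1)/2$ of them. If $2\nu-1=(v+1)/2$, the resulting partition of $\mathbb{Z}_{v}$ always has $(v+1)/2$ blocks and, as above, is independent of $s$. It is then invariant under $j\to j+1$, so its blocks have equal size. This is possible only for $v=1$. Therefore $v\ge3$ implies $2\nu-1\ge(v+3)/2$, or $v\le4\nu-5$, which is (\ref{eq:cutoff}).

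I turn to the converse statement, for which one can take $m>0$ by conjugation. It is enough to find a smooth $\mathcal{C}_{nv}$-invariant $U$ and a $K$-invariant zero mode $\phi$ with the required $v$ and $\nu$. The choice $V_{0}=U+\mathcal{E}-F(|\phi|)$ then makes $\phi$ a solution of Eq.~(\ref{eq:nls}). For $\nu=1$ the oscillator mode $r^{m}e^{im\theta}e^{-r^{2}/2}$ suffices. For $\nu\ge2$ put $N=(\nu-1)n$. Among the charges allowed by (\ref{eq:cutoff}) in the sector $m$, the one of largest modulus is $v_{*}=m-N$. I will obtain it first, in a harmonic trap with a necklace of $N$ narrow wells, using the Birman--Schwinger method familiar from point interactions \cite{albeverio}.

The operator $H_{0}=-\nabla^{2}+r^{2}-2m-3$ has eigenvalues $2(|l|-m)+4j-1$, where $l$ is the angular momentum and $j\ge0$. It is invertible and has exactly one negative level in $\mathcal{Q}_{m}$. Its decaying radial solution with $l=m$ is
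\begin{equation}
R(r)=r^{m}e^{-r^{2}/2}\,\Psi(-\tfrac14,m+1;r^{2}),
\end{equation}
where $\Psi$ is Tricomi's function. It is positive for large $r$. It is negative for small $r$, where $R\sim r^{-m}\Gamma(m)/\Gamma(-\tfrac14)$. Fix radii $a_{-}<a_{+}$ with $R(a_{-})<0<R(a_{+})$.

For $a\in[a_{-},a_{+}]$ let $\mathbf{x}_{j}$ have polar coordinates $(a,2\pi j/N)$, $j=1,\dots,N$. Take a smooth radial $\chi\ge0$ supported in the unit disk with $\int\chi^{2}=1$, and set $\chi_{j}=\varepsilon^{-1}\chi((\mathbf{x}-\mathbf{x}_{j})/\varepsilon)$ and $B=\sum_{j}\chi_{j}$. On compact sets the kernel of $H_{0}^{-1}$ is $-(2\pi)^{-1}\ln|\mathbf{x}-\mathbf{x}'|+O(1)$. Rescaling around each well gives, as $\varepsilon\to0$,
\begin{equation}
T\equiv BH_{0}^{-1}B=\frac{|\ln\varepsilon|}{2\pi}\,\Pi+O(1).\label{eq:BS}
\end{equation}
Here $\Pi$ projects onto the span of the $\chi_{j}$, and the remainder is bounded in Hilbert--Schmidt norm uniformly in $a$. The rank of $\Pi$ in $\mathcal{Q}_{m}$ is $\nu-1$. In the smaller sector of Bloch momentum $m$ for the group $\mathcal{C}_{N}$, its range is spanned by $\xi_{0}=N^{-1/2}\sum_{j}e^{2\pi imj/N}\chi_{j}$. For small $\varepsilon$, the largest eigenvalue $\tau$ of $T$ in this smaller sector is therefore simple, and $\tau\to\infty$. The projection $\xi$ of $\xi_{0}$ onto its eigenspace is $K$-invariant and continuous in $a$, and $\|\xi-\xi_{0}\|\to0$. Define
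\begin{equation}
H=H_{0}-B^{2}/\tau,\qquad\phi=H_{0}^{-1}B\xi.
\end{equation}
Since $B\phi=\tau\xi$, the field $\phi$ is a nonzero solution of $H\phi=0$.

Inside the necklace, the radial Green function shows that the harmonic $e^{im\theta}$ of $\phi$ is proportional to
\begin{equation}
\int_{\mathbb{R}^2}R(r)\,e^{-im\theta}B\xi=\sqrt{N}\,R(a)+o(1).
\end{equation}
The integral is real by $K$-invariance, and for small fixed $\varepsilon$ it changes sign between $a_{-}$ and $a_{+}$. Choose $a$ so that it vanishes. Near the origin $\phi$ then contains only harmonics $l\equiv m\pmod N$ with $l\ne m$, so $|v|\ge N-m$.

To locate the band, take $\psi\in\mathcal{Q}_{m}$ and put $\eta=B\psi/\tau$ and $\zeta=\psi-H_{0}^{-1}B\eta$. Direct expansion gives
\begin{equation}
q(\psi)=\langle\zeta|H_{0}|\zeta\rangle+\langle\eta|\tau-T|\eta\rangle.
\end{equation}
Impose $\Pi\eta=0$ and require $\zeta$ to be orthogonal to the negative mode of $H_{0}$. These are $\nu$ linear conditions. By (\ref{eq:BS}), for small $\varepsilon$ they imply $q(\psi)>0$ unless $\psi=0$. Hence $H$ has at most $\nu$ nonpositive levels in $\mathcal{Q}_{m}$, and the band index $\nu'$ of $\phi$ is at most $\nu$. Since $N-m>n/2$, the inequality already proved yields
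\[
N-m\le|v|<(\nu'-1)n\le N.
\]
It follows that $\nu'=\nu$, that $v=v_{*}$, and that zero is a simple eigenvalue of $H$ in $\mathcal{Q}_{m}$.

The remaining charges form the set $L$ of integers $l\equiv m\pmod n$ with $|l|<|v_{*}|$; their moduli are all different. They are obtained by perturbing this example. Choose $\delta$ so small that $H=H_{0}$ for $r<3\delta$ and that the regular radial solutions of $H_{0}$ with $l\in L$ have no zero in $(0,2\delta]$. Let $h_{l}=\omega(r)e^{il\theta}$, where $\omega\ge0$ is a nonzero smooth bump supported in $(\delta,2\delta)$. Add to $H$ a small, real, smooth, $\mathcal{C}_{nv}$-invariant potential $W$ supported in $2\delta<r<3\delta$. The zero eigenvalue is simple and isolated. It therefore continues smoothly to an eigenvalue $\lambda(W)$ in the same band, with a $K$-invariant eigenfunction $\phi_{W}$. The numbers $A_{l}(W)=\langle h_{l}|\phi_{W}\rangle$, $l\in L$, are real and vanish at $W=0$. The potential is still radial for $r<2\delta$, so $A_{l}(W)=0$ exactly when the harmonic $l$ is absent near the origin.

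The derivative of $W\mapsto(A_{l})_{l\in L}$ at $W=0$ is onto. Otherwise some nonzero real combination $h=\sum c_{l}h_{l}$ would be orthogonal to every first-order variation $\dot{\phi}$, where $H\dot{\phi}=(\dot{\lambda}-W)\phi$. Since $h\perp\phi$, there is a $K$-invariant $G\in\mathcal{Q}_{m}$ with $HG=h$ and $G\perp\phi$. Then
\begin{equation}
0=\langle h|\dot{\phi}\rangle=-\int_{\mathbb{R}^2}W\,G^{*}\phi
\end{equation}
for every $W$. The $\mathcal{C}_{nv}$-invariant function $\mathrm{Re}(G^{*}\phi)$ must therefore vanish for $2\delta<r<3\delta$.

Now $G-H_{0}^{-1}h$ is a regular solution of the oscillator equation for $r<3\delta$. For $r>2\delta$, each $H_{0}^{-1}h_{l}$ is a nonzero real multiple of the decaying solution with angular momentum $l$. Continued inward, that solution behaves as $r^{-|l|}e^{il\theta}$, because $H_{0}$ is invertible. Thus $G$ continues analytically from the annulus to a function $\tilde{G}$ on $0<r<3\delta$, and $\mathrm{Re}(\tilde{G}^{*}\phi)$ vanishes there identically. But its leading term as $r\to0$ is a nonzero multiple of $r^{|v_{*}|-|l|}\cos[(v_{*}-l)\theta]$, where $l$ is the index of largest modulus with $c_{l}\ne0$. This contradiction proves that the derivative is onto.

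Given $v\in L$, the inverse function theorem now provides a small $W$ with $A_{v}\ne0$ and $A_{l}=0$ for all other $l\in L$. The field $\phi_{W}$ is a zero mode of $H+W-\lambda(W)$ in band $\nu$ with vorticity $v$, which finishes the proof of the converse. Extra symmetry is not responsible for these examples. One can add outside the necklace a weak potential whose symmetry is exactly $\mathcal{C}_{nv}$, and keep the $A_{l}$ unchanged by readjusting $W$.

It is instructive to compare (\ref{eq:cutoff}) with the case of a single phase singularity. \emph{If a vortex vanishes only at the origin, then}
\begin{equation}
|v|<\nu\,n/2,\label{eq:single}
\end{equation}
\emph{with or without mirror symmetry.} In other words, its vorticity lies within the first $\nu$ Brillouin zones. To prove this, take $v>0$ and write $\phi=\rho e^{iS}$. The phase is a $C^{1}$ function on the punctured plane, defined modulo $2\pi v$. Its increment under $\theta\to\theta+2\pi/n$ is constant by the Bloch condition, and it equals $2\pi v/n$ by Eq.~(\ref{eq:local}). Since $|\nabla\rho|^{2}+\rho^{2}|\nabla S|^{2}=|\nabla\phi|^{2}$, the field $\rho\,g(S)$ belongs to $\mathcal{Q}_{m}$ for every finite sum $g=\sum b_{l}e^{ilS/v}$ over $l\equiv m\pmod n$. For any smooth real $f$ of period $2\pi v$, the identity $q(f(S)\phi,\phi)=0$ reads
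\begin{equation}
\int\left[f\,(|\nabla\phi|^{2}+U\rho^{2})+f'\rho\nabla\rho\cdot\nabla S\right]+i\!\int f'\,d\mu=0,
\end{equation}
where $d\mu=\rho^{2}|\nabla S|^{2}d^{2}x$ is a finite nonzero measure. The imaginary part shows that the functions $e^{ilS/v}$ are orthogonal with respect to $\mu$. The real part, with $f=|g|^{2}$, gives
\begin{align}
q(\rho g)&=\int\left(|g'|^{2}-|g|^{2}\right)d\mu\nonumber\\
&=\mu(\mathbb{R}^{2})\sum_{l}\left(l^{2}/v^{2}-1\right)|b_{l}|^{2}.
\end{align}
The values $l=v-jn$ with $1\le j<2v/n$ span a negative subspace. Hence $\nu-1\ge\lfloor2v/n\rfloor$, which is (\ref{eq:single}).

This bound is attained in a ring trap $(r-r_{0})^{2}$ with large $r_{0}$. For $l\ne0$ the radial operator is $-\partial_{r}^{2}+(l^{2}-\frac14)r^{-2}+(r-r_{0})^{2}$. Its second level is at least $3$, by comparison with the oscillator on the line. Its first level increases with $|l|$ and tends to $1$ as $r_{0}\to\infty$. For large $r_{0}$, the $\nu$th mode of $\mathcal{Q}_{m}$ therefore has no radial node and carries the $\nu$th smallest $|l|$ of the sector, the largest that (\ref{eq:single}) allows.

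The Brillouin zone thus limits the angular Bloch momentum, while the band index limits how far the vorticity can depart from it. Under the hypotheses of (\ref{eq:cutoff}), the identity $v=m$ is forced in the first band. The second band already admits charge $3$ with square symmetry, and charges $4$ and $5$ with hexagonal symmetry. These examples require tuning, so they do not conflict with the splitting of high charges found numerically \cite{kartashov}. Any vortex with $\nu n/2<|v|<(\nu-1)n$ must also vanish somewhere off the axis. A further consequence concerns degeneracy. A space of zero modes in $\mathcal{Q}_{m}$ has a basis with distinct vorticities, obtained by eliminating leading terms. By (\ref{eq:cutoff}), its dimension is at most $2\nu-2$ for $\nu\ge2$, which extends the first-band simplicity of Ref.~\cite{dihedral} to a bound in every band. Two situations are not covered. Gap solitons lying above a continuum have infinite $\nu$, and the bounds say nothing about them. For $n\ne4$, I have not determined whether (\ref{eq:cutoff}) persists when $U$ has no mirror line and the vortex has off-axis zeros.

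\end{document}
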